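\documentclass[10pt]{article}
\usepackage[margin=1.12in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=2.6em,itemsep=0.15em,topsep=0.25em,label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbf B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\title{\bfseries Inducibility under substitution:\\ product formulas and exact extremal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
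\maketitle

\begin{abstract}
The substitution $H(F_1,\dots,F_r)$ arises from a graph $H$ on $r$ vertices by putting a graph $F_i$ in place of its $i$th vertex. We show that its inducibility problem factors, even when the problems for the $F_i$ are unsolved. Suppose that $H$ is prime, that each $F_i$ has at least $\ln r+C$ vertices, and that vertices in one orbit of $\Aut(H)$ receive isomorphic graphs. Then every large extremal graph is itself a substitution into $H$, and the normalized inducibility is the product of those of the $F_i$, up to an exponentially small relative error. The threshold is optimal up to the absolute constant $C$. For almost every $H$, the same holds with no condition at all on the $F_i$, which extends the Fox--Huang--Lee formula for the inducibility of random graphs. For every $H$, it holds when all $F_i$ equal a typical large graph. The first result also applies to tournaments and permutations.
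\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph can a large graph contain? For a graph $F$ on $k$ vertices, let $I(F,G)$ count the vertex subsets of $G$ that induce $F$, and let $I(F,n)$ be its largest value over $n$-vertex graphs $G$. Graphs attaining this value are called \emph{extremal}. The \emph{inducibility} of $F$ and its normalized version are
\[
 i(F)\coloneqq\lim_{n\to\infty}I(F,n)\big/\tbinom nk,
 \qquad \nu(F)\coloneqq\frac{k^k}{k!}\,i(F),
\]
so that $I(F,n)=(\nu(F)+o(1))(n/k)^k$.

The parameter goes back to Pippenger--Golumbic~\cite{PG}, who observed that nested blowups give $\nu(F)\ge1/(1-k^{1-k})$ for $k\ge2$. It is still unknown for the four-vertex path; see Exoo~\cite{Exoo} and Even-Zohar--Linial~\cite{EL}. Solved cases include the $5$-cycle, by Balogh--Hu--Lidick\'y--Pfender~\cite{BHLP}, the Tur\'an graphs, by Liu--Ma--Zhu~\cite{LMZ}, and, very recently, long cycles and paths~\cite{Cycles,Paths}.

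Two results apply to very broad families. The first concerns typical graphs: Fox--Huang--Lee~\cite{FHL} proved that the Pippenger--Golumbic bound is tight for almost every $F$; see also Yuster~\cite{Yuster} and Fox--Sauermann--Wei~\cite{FSW}. The second concerns the blowup $H^{(h)}$, in which every vertex of $H$ becomes an independent set of size $h$. It answers a question of Bollob\'as, Egawa, Harris and Jin~\cite{BEHJ}, who treated complete graphs. Hatami, Hirst and Norine~\cite{HHN} proved it asymptotically, and Chen and Liu obtained the exact statement.

\begin{theorem}[\cite{CL}]\label{thm:CL}
For every graph $H$ there is $h_*(H)$ such that, if $h\ge h_*(H)$, then all sufficiently large extremal graphs for $H^{(h)}$ are blowups of $H$.
\end{theorem}

In this work we replace the independent sets by arbitrary graphs. Let $V(H)=[r]$. The \emph{substitution} $F=H(F_1,\dots,F_r)$ consists of disjoint non-empty graphs $F_1,\dots,F_r$, with all edges between $F_i$ and $F_j$ if $ij\in H$, and none otherwise. If every $F_i$ equals $F_0$, this is the lexicographic product $H[F_0]$. Throughout, we write
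\[
 h_i\coloneqq v(F_i),\qquad h\coloneqq\min_i h_i,\qquad k\coloneqq\sum_i h_i,\qquad \Pi\coloneqq\prod_i\nu(F_i).
\]
A vertex set is a \emph{module} if each outside vertex is adjacent to all of it or to none of it. A graph on at least three vertices is \emph{prime} if it has no proper module with two or more vertices. By Gallai's theorem~\cite{Gallai}, every graph on at least two vertices is a disjoint union, a join, or a substitution into a unique prime graph.

Substituting into $H$ extremal graphs for the $F_i$, of orders about $h_in/k$, shows that $\nu(F)\ge\Pi$. We say that $F$ \emph{splits over $H$} if every sufficiently large extremal graph for $F$ has the form $H(G_1,\dots,G_r)$.

\begin{question}
When does $H(F_1,\dots,F_r)$ split over $H$, and when is the bound $\nu(F)\ge\Pi$ essentially tight?
\end{question}

The new difficulty is that nothing is known about the factors. Their extremal graphs need not resemble blowups, and $i(F_i)$ may be exponentially small in $h_i$.

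Let $g$ be the number of $\sigma\in\Aut(H)$ with $F_{\sigma(i)}\cong F_i$ for all $i$, and put $s\coloneqq|\Aut(H)|/g$. Thus $s=1$ for every lexicographic product, and for every substitution into a graph without non-trivial automorphisms. Our main result is as follows.

\begin{theorem}\label{thm:prime}
There is an absolute constant $C$ with the following property. Let $H$ be prime, and let $F=H(F_1,\dots,F_r)$ satisfy $h\ge\ln r+C\ln(2s)$.
\begin{enumerate}
\item If $s=1$, then $F$ splits over $H$ and, with $u\coloneqq k-\max_i h_i$,
\begin{equation}\label{eq:product}
 \prod_{i=1}^r\nu(F_i)\le\nu(F)\le\bigl(1+e^{-u/7}\bigr)\prod_{i=1}^r\nu(F_i).
\end{equation}
\item For arbitrary $s$ we have $\Pi\le\nu(F)\le2s\Pi$, and for all large $n$ some $n$-vertex substitution into $H$ contains at least $(1-e^{-h})I(F,n)$ induced copies of $F$.
\end{enumerate}
\end{theorem}

The threshold in (a) is optimal up to the additive constant: for the path $P_r$ with $r\ge4$, no product $P_r[F_0]$ with $v(F_0)\le\ln r$ splits. For a typical $H$, however, there is no threshold.

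\begin{theorem}\label{thm:generic}
For a $1-o(1)$ proportion of the graphs $H$ on $[r]$, as $r\to\infty$, the following holds. For all non-empty graphs $F_1,\dots,F_r$, of any orders, $H(F_1,\dots,F_r)$ splits over $H$ and satisfies \eqref{eq:product} with $u=k-\max_ih_i$.
\end{theorem}

Without primeness some condition on the factors is needed. The next theorem gives two such conditions. The second concerns disjoint unions and, after complementation, joins.

\begin{theorem}\label{thm:every}
There is an absolute constant $C$ such that the following holds for every graph $H$ on $r\ge2$ vertices. The product $H[F_0]$ splits over $H$ and satisfies \eqref{eq:product} with $u=h$
\begin{enumerate}
\item for a $1-o(1)$ proportion of the graphs $F_0$ on $[h]$, as $h\to\infty$;
\item whenever $H$ is edgeless, $h\ge2$, and at least $C|S|\sqrt k\ln k$ edges of $F_0$ leave each $S\subseteq V(F_0)$ with $|S|\le h/2$.
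\end{enumerate}
\end{theorem}

For lexicographic products over prime graphs the error term can be sharpened.

\begin{corollary}\label{cor:lex}
Let $F=H[F_0]$ be covered by Theorem~\ref{thm:prime} or Theorem~\ref{thm:generic}. Then
\begin{equation}\label{eq:lex}
 \nu(F_0)^r\le\nu(F)\le\frac{\nu(F_0)^r}{1-r^{1-k}}.
\end{equation}
If $F_0$ is edgeless and $h\ge2$, then all large extremal graphs are blowups of $H$, and $i(F)=k!/(r^kh!^r)$.
\end{corollary}

For $F_0=K_1$, the upper bound in \eqref{eq:lex} is the Fox--Huang--Lee value. For edgeless $F_0$, the corollary shows that Theorem~\ref{thm:CL} holds with $h_*(H)=\ln r+O(1)$ for every prime $H$, and with $h_*(H)=2$ for almost every $H$. We do not reprove Theorem~\ref{thm:CL} for general non-prime $H$.

The proof has three steps. The first contains the main new idea. With all other modules of a copy of $F$ held fixed, the $i$th module ranges over the copies of $F_i$ in some vertex set, and the definition of $\nu(F_i)$ bounds their number. This lets us exchange the modules, one at a time, for Poisson samples of vertices. A sample has essentially at most one decomposition over a prime graph, so the resulting sum is a probability multiplied by a controlled factor. From this we extract a rough partition of the extremal graph.

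The second step upgrades this partition to one in which every vertex lies in few wrong pairs. Our tool is reweighting. No weighted graph can beat $\nu(F)$, and this alone yields estimates on rooted counts whose constants do not depend on $F$.

The third step removes the remaining wrong pairs. As in~\cite{HHN,CL}, we compare the copies destroyed by wrong pairs with those created, using the fact that a created copy contains a large star of wrong pairs. We borrow two further ideas. Classifying vertices by their adjacency to a few pinned vertices is used in~\cite{HHN,FHL,FSW}, and our summation over disjoint events is in the spirit of the mixture bound of Chao--Yu~\cite{CY}.

\medskip
Section~\ref{sec:prelim} contains the reweighting and rigidity lemmas. Section~\ref{sec:proof} proves the three theorems. Section~\ref{sec:consequences} proves Corollary~\ref{cor:lex} and treats sharpness, tournaments and permutations.

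\section{Preliminaries}\label{sec:prelim}

A \emph{copy} of $F$ is a vertex set inducing $F$. For a graph $J$, the number of edges is $|J|$ and the maximum degree is $\Delta(J)$. For distinct vertices, $A_G(x,y)\in\{0,1\}$ records adjacency; on the diagonal, $A_G(x,x)$ is a third symbol. The \emph{type map} $\pi:V(F)\to[r]$ sends $V(F_i)$ to $i$. For $D\subseteq[r]$, put $h(D)\coloneqq\sum_{i\in D}h_i$. Constants in $O(\cdot)$ are absolute.

We use two standard results. Haxell's theorem~\cite{Haxell} states that if the vertices of a graph of maximum degree at most $t$ are partitioned into non-empty classes of size at least $2t$, then some independent set meets every class. Janson's inequality~\cite[Theorem~2.14]{JLR} implies that if the vertices of a graph $J$ are chosen independently with probability $p$, and $\Delta(J)\le d$ with $d\ge1$, then
\begin{equation}\label{eq:janson}
 \mathbb P(\text{the chosen set is independent})\le\exp\Bigl(-\frac{p^2|J|}{2(1+2(d-1)p)}\Bigr).
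\end{equation}

The following inequality holds for every $k$-vertex graph $F$. We apply it to the $F_i$ as well.

\begin{lemma}\label{lem:weights}
Let $G$ be a graph, $\omega:V(G)\to[0,\infty)$ and $X\subseteq V(G)$. Put $b\coloneqq|X|+\sum_{v\notin X}\omega(v)$. Then, summing over the copies $S$ of $F$ that contain $X$,
\[
 \sum_{S}\prod_{v\in S\setminus X}\omega(v)\le\nu(F)(b/k)^k\le\nu(F)e^{b-k}.
\]
\end{lemma}

\begin{proof}
Reset $\omega$ to $1$ on $X$, and blow up each $v$ to $\lfloor N\omega(v)\rfloor$ vertices. The new graph has at most $bN$ vertices, and each $S$ yields $\prod_{v\in S}\lfloor N\omega(v)\rfloor$ copies. Divide by $N^k$ and let $N\to\infty$. The second inequality follows from $x\le e^{x-1}$.
\end{proof}

In an $n$-vertex graph we give each vertex the weight $w\coloneqq k/n$. For a family $\cS$ of copies of $F$, put
\[
 \mu_X(\cS)\coloneqq\frac{w^{k-|X|}}{\nu(F)}\,\bigl|\{S\in\cS:X\subseteq S\}\bigr|.
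\]
We write $\mu$, $\mu_x$ and $\mu_{xy}$ when $X$ is $\emptyset$, $\{x\}$ and $\{x,y\}$.

\begin{lemma}\label{lem:tilt}
Let $\cS$ be a family of copies of $F$ in any $n$-vertex graph $G$, and let $X,W\subseteq V(G)$. Then $\mu_X(\cS)\le e^{|X|}$. Moreover, with $S$ ranging over the members of $\cS$ that contain $X$:
\begin{enumerate}
\item if $f:V(G)\to[0,\infty)$ and $\prod_{v\in S\setminus X}f(v)\ge\lambda>0$ for all $S$, then
\[
 \mu_X(\cS)\le\lambda^{-1}\exp\Bigl(|X|+w\sum_v(f(v)-1)\Bigr);
\]
\item if $|S\cap W|\le m$ for all $S$, then $\mu_X(\cS)\le2^me^{|X|-w|W|/2}$;
\item if $|(S\cap W)\setminus X|\ge q$ for all $S$, where $q$ is a positive integer, then $\mu_X(\cS)\le e^{|X|}(e^2w|W|/q)^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:weights} with $\omega=wf$. The choice $f\equiv1$ gives the first assertion, and the choice $f=1-\frac12\mathbf 1_W$ gives (b). For (c), sum the bound $w^q\mu_{X\cup Z}(\cS)\le w^qe^{|X|+q}$ over the at most $(e|W|/q)^q$ subsets $Z\subseteq W\setminus X$ of size $q$.
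\end{proof}

In the other direction we need only the usual cloning argument, which also appears in~\cite{CL}.

\begin{lemma}\label{lem:local}
Let $\cC$ be the family of all copies of $F$ in an $n$-vertex extremal graph. As $n\to\infty$, we have $\mu(\cC)=1-o(1)$, and $\mu_x(\cC)\ge1-o(1)$ uniformly in $x$.
\end{lemma}

\begin{proof}
The first statement is the definition of $\nu(F)$. Some vertex $y$ lies in at least $kI(F,n)/n$ copies. Replacing another vertex $x$ by a clone of $y$ does not increase the count, so $x$ lies in at least $kI(F,n)/n-n^{k-2}$ copies.
\end{proof}

Let $\phi$ be a partial map from the vertices of a graph $\Gamma$ to those of $H$. A pair $xy$ in its domain is \emph{wrong} if
\[
 \phi(x)\ne\phi(y)\quad\text{and}\quad A_\Gamma(x,y)\ne A_H(\phi(x),\phi(y)).
\]
We call $\phi$ a \emph{$t$-map} if it is undefined on at most $t$ vertices and every vertex lies in at most $t$ wrong pairs. The fibres of a $0$-map are modules. Hence
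\begin{equation}\label{eq:dichotomy}
 \text{every $0$-map on a prime graph is constant or injective.}
\end{equation}
A partial map from $F$ to $H$ is \emph{canonical} if it is a restriction of $\sigma\circ\pi$ for some $\sigma\in\Aut(H)$.

\begin{lemma}\label{lem:rigid}
If $H$ is prime and $t\ge0$ is an integer with $h\ge6t$, then every $t$-map $\phi$ from $F$ to $H$ is constant or canonical.
\end{lemma}

\begin{proof}
Let $V_i$ be the part of $V(F_i)$ on which $\phi$ is defined, so $|V_i|\ge\max\{5t,1\}$. Suppose that $x,y,z$ lie in three different classes $V_i$, span no wrong pair, and satisfy $\phi(x)=\phi(y)$. We claim that $\phi(z)=\phi(x)$. Delete from the other classes the at most $3t$ vertices forming a wrong pair with $x$, $y$ or $z$. Haxell's theorem extends $\{x,y,z\}$ to a transversal of the classes with no wrong pair. This transversal induces $H$, so the claim follows from \eqref{eq:dichotomy}.

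Suppose first that vertices $x,y$ of different classes have the same value $c$. By the claim, every other class $V_l$ has at least $|V_l|-2t>t$ vertices of value $c$. Using one of these in place of $x$ or $y$, we obtain the same conclusion for the classes of $x$ and $y$. Now, given any $z$, choose vertices of value $c$ in two other classes, neither forming a wrong pair with $z$. The claim gives $\phi(z)=c$, so $\phi$ is constant.

Otherwise the $r$ classes have disjoint sets of values. Then $\phi$ is a restriction of $\sigma\circ\pi$ for a permutation $\sigma$ of $[r]$. Since each class has more than $t$ vertices, $\sigma$ is an automorphism.
\end{proof}

Call $I\subseteq[r]$ a \emph{core} of $H$ if every set $I'$ with $I\subseteq I'\subseteq[r]$ induces a prime subgraph. Taking $I'=I\cup\{i,j\}$, we see that any two vertices $i,j$ differ in their adjacency to some $l\in I\setminus\{i,j\}$. If $H$ is prime, then $[r]$ is a core.

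\begin{lemma}\label{lem:random}
Fix $0<\alpha\le1/100$. With probability $1-o(1)$, the random graph $\Gamma=G(N,1/2)$ has the following properties.
\begin{enumerate}
\item For $t\le\alpha N/10$, every $t$-map from $\Gamma$ to any graph that has a fibre of size at least $\alpha N$ is constant.
\item For $t\le N/1000$, every $t$-map from $\Gamma$ to itself is constant or a restriction of the identity.
\item The first $\lceil5\ln N\rceil$ vertices form a core.
\end{enumerate}
\end{lemma}

\begin{proof}
By Chernoff's bound we may assume that all degrees lie in $[0.4N,0.6N]$, that any two vertices differ in their adjacency to at least $0.4N$ others, and that the edge density between any two disjoint sets of size at least $\alpha N$ lies in $[1/3,2/3]$.

(a) Let $Z$ be the large fibre. Every other vertex of the domain has at most $t\le|Z|/10$ neighbours in $Z$, or at most $t$ non-neighbours in $Z$. There are fewer than $\alpha N$ vertices of each kind, so $|Z|\ge0.97N$. The degree condition now shows that there are none.

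(b) By (a) with $\alpha=1/100$, we may assume that all fibres of the map $\phi$ have size below $N/100$. Suppose that $\phi$ moves some vertex $x$, but fewer than $N/10$ vertices in all. Each fixed vertex that distinguishes $x$ from $\phi(x)$ forms a wrong pair with $x$. There are at least $0.3N-t>t$ such vertices, which is impossible.

Now fix a partial map $\phi$ with small fibres that moves at least $N/10$ vertices. At least $\frac{N}{20}(0.09N-1)\ge N^2/250$ pairs $P$ are sent to a pair $\phi(P)\ne P$. Join each such $P$ to $\phi(P)$ in an auxiliary graph. A component containing $a$ of these pairs $P$ has at least $\max\{a,2\}$ vertices, so a spanning forest has at least $N^2/500$ edges. Along the edges of this forest, the events $A_\Gamma(P)\ne A_\Gamma(\phi(P))$ are independent and have probability $1/2$. A $t$-map has at most $N^2/2000$ wrong pairs, so $\phi$ is one with probability at most $e^{-N^2/4000}$. A union bound over the $(N+1)^N$ partial maps proves (b).

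(c) Let $I$ be the given set. Collapsing a non-trivial module to one of its vertices is a $0$-map, so (b), applied to the subgraph induced by $I$, shows that this subgraph is prime with probability $1-o(1)$. By a union bound we may also assume that every vertex has a neighbour and a non-neighbour in $I$, and that any two vertices are distinguished by a third vertex in $I$. Let $Z$, with $|Z|\ge2$, be a module of the subgraph induced by some $I'\supseteq I$. If $|Z\cap I|\le1$, take two vertices of $Z$ that include $Z\cap I$. They are distinguished by a vertex of $I\setminus Z$, a contradiction. Hence $Z\supseteq I$ by primeness, and therefore $Z=I'$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

All three theorems follow from one criterion. A \emph{system} in an $n$-vertex graph $G$ is a tuple $\bB=(B_1,\dots,B_r)$ of disjoint vertex sets, viewed as a partial map from $G$ to $H$. Write $U(\bB)$ for the set of uncovered vertices and $J(\bB)$ for the graph of wrong pairs. Choose each vertex independently with probability $1-e^{-\delta w}$, and let $\gamma_\delta(\bB)$ be the probability that the chosen set avoids $U(\bB)$ and spans no wrong pair. We call $\bB$ \emph{$(\delta,L)$-good} if
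\[
 \gamma_\delta(\bB)\ge e^{-L}
 \qquad\text{and}\qquad
 \sum_{i\in D}w|B_i|\ge\frac{h(D)}2-\frac{5L}\delta\quad\text{for all }D\subseteq[r].
\]
The first condition implies $w|U(\bB)|\le L/\delta$.

Let $\cD$ consist either of all $(r-1)$-subsets or of all $1$-subsets of $[r]$, and put $u\coloneqq\min_{D\in\cD}h(D)$. A partial map to $H$ is \emph{degenerate} if its image avoids some $D\in\cD$. For the first choice of $\cD$ this means constant, and for the second it means not surjective.

\begin{proposition}\label{prop:criterion}
There is an absolute constant $\eta>0$ with the following property. Suppose that $t\in\mathbb N$, $0<\delta\le1$ and $L\ge1$ satisfy $L/\delta\le\eta t$, and that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item every $t$-map from $F$ to $H$ has no wrong pair, and is canonical or degenerate;
\item $t\le u$ and $r\le u^2$;
\item either $\ln r\le\eta t$, or $H$ is prime and $h\ge6t$;
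\item every sufficiently large extremal graph has a $(\delta,L)$-good system.
\end{enumerate}
Then, for all large $n$, some $n$-vertex substitution into $H$, with empty parts allowed, has at least $(1-e^{-8t})I(F,n)$ copies of $F$. If $s=1$, then $F$ splits over $H$ and \eqref{eq:product} holds.
\end{proposition}

Note that $u\ge t\ge1/\eta$, so both $t$ and $u$ are large. Section~\ref{sec:replace} produces good systems. Sections~\ref{sec:stability} and~\ref{sec:cleaning} prove the criterion, and Section~\ref{sec:finish} verifies its hypotheses.

\subsection{Replacing modules by random samples}\label{sec:replace}

A \emph{configuration} in $G$ is a tuple $X=(X_1,\dots,X_r)$ of finite sequences of vertices, possibly empty and possibly with repetitions, such that $A_G(x,y)=A_H(i,j)$ whenever $x\in X_i$, $y\in X_j$ and $i\ne j$. We also allow sets as coordinates. Put $|X|\coloneqq\sum_i|X_i|$, $X!\coloneqq\prod_i|X_i|!$, and
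\[
 B_i(X)\coloneqq\{x:A_G(x,y)=A_H(i,j)\text{ for all }j\ne i\text{ and }y\in X_j\}.
\]
This set does not depend on $X_i$. The possible replacements for $X_i$ are exactly the sequences in $B_i(X)$.

Given a core $I$, call $X$ \emph{full} if $X_i$ is non-empty for all $i\in I$. The sets $B_i(X)$ are then disjoint, because $I$ distinguishes any two vertices of $H$. They form a system $\bB(X)$. Put $M\coloneqq|\Aut(H)|$ if $I=[r]$, and $M\coloneqq r^{|I|}$ otherwise. The next lemma is a counting form of the uniqueness in Gallai's theorem.

\begin{lemma}\label{lem:unique}
For every $\rho>0$, summing over full configurations of sequences,
\[
 \sum_X\frac{(\rho w)^{|X|}}{X!}\le Me^{\rho k}.
\]
\end{lemma}

\begin{proof}
A \emph{labelling} of $\mathbf x\in V(G)^\ell$ is a map $\phi:[\ell]\to[r]$ whose image contains $I$, such that $A_G(x_a,x_b)=A_H(\phi(a),\phi(b))$ whenever $\phi(a)\ne\phi(b)$. A full configuration of size $\ell$ can be interleaved into a labelled sequence in $\ell!/X!$ ways. Hence the sum equals
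\[
 \sum_{\ell\ge0}\frac{(\rho w)^\ell}{\ell!}\sum_{\mathbf x\in V(G)^\ell}\#\{\text{labellings of }\mathbf x\}.
\]
As $wn=k$, it suffices to show that each sequence has at most $M$ labellings.

Let $\phi,\phi'$ be two labellings, and choose one index from each non-empty fibre of $\phi$. The corresponding vertices are distinct and induce a prime graph. By \eqref{eq:dichotomy}, $\phi'$ is constant or injective on these indices. There are at least three of them, so if $\phi'$ is constant on one choice, it has the same constant value after any one index is exchanged. It would then be constant everywhere, which is false. Thus $\phi'$ is injective on every choice, that is, $\phi(a)\ne\phi(b)$ implies $\phi'(a)\ne\phi'(b)$. By symmetry, the two labellings have the same fibres.

If $I=[r]$, they therefore differ by an automorphism. In general there are at most $r^{|I|}$ ways to choose the fibres that carry the labels in $I$, and adjacency to these determines all other labels.
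\end{proof}

The random set defining $\gamma_\delta$ is the set of terms of a uniform random sequence of vertices whose length is Poisson with mean $\delta k$. The same interleaving therefore gives
\begin{equation}\label{eq:gamma}
 \gamma_\delta(\bB)=e^{-\delta k}\sum_Q\frac{(\delta w)^{|Q|}}{Q!},
\end{equation}
where $Q$ ranges over the configurations in which each $Q_i$ is a sequence in $B_i$.

We need two numerical estimates. Put $\eps_i(b)\coloneqq e^{-h_i/7}$ for $b<h_i/2$, and $\eps_i(b)\coloneqq1$ otherwise. Since $b^{h_i}e^{-b}$ increases up to its maximum at $b=h_i$, and $\ln2-\frac12>0.19$, we have
\begin{equation}\label{eq:num1}
 b^{h_i}e^{-b}\le(h_i/e)^{h_i}\eps_i(b)\qquad(b\ge0).
\end{equation}
For $1/2\le\rho\le1$ we also have
\begin{equation}\label{eq:num2}
 \frac{b^{h_i}e^{-b}}{1-e^{-\rho b}}\le\kappa\,(h_i/e)^{h_i}\eps_i(b)\qquad(b>0),
\end{equation}
where one may always take $\kappa=7$, and may take $\kappa=(1-e^{-\rho(h-1)})^{-1}$ if $h\ge30$.

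To check this, note that the left side is at most $(1+2/b)b^{h_i}e^{-b}$. For $b\ge h_i/2$ this is at most $5(h_i/e)^{h_i}$. For $b<h_i/2$ and $h_i\ge2$ it is increasing in $b$, hence at most $3e^{-0.19h_i}(h_i/e)^{h_i}$. For $h_i=1$ it is at most $2<7e^{-8/7}$. So $\kappa=7$ works. If $h\ge30$, then $3e^{-0.19h_i}\le e^{-h_i/7}$. Moreover, the left side of \eqref{eq:num2} increases on $(0,h_i-1]$, and beyond this interval its denominator is at least $1-e^{-\rho(h-1)}$. This gives the second value of $\kappa$.

\begin{lemma}\label{lem:poisson}
Let $I$ be a core of $H$, let $0<\delta\le1/2$ and $\rho\coloneqq1-\delta$, and let $\kappa$ satisfy \eqref{eq:num2}. Then $\nu(F)\le\kappa^{|I|}M\Pi/g$. If $L\ge\ln(2\kappa^{|I|}M/g)$, then every sufficiently large extremal graph $G$ has a $(\delta,L)$-good system.
\end{lemma}

\begin{proof}
Each copy of $F$ gives at least $g$ configurations $(S_1,\dots,S_r)$ in which $S_i$ is a copy of $F_i$. Fix all coordinates except the $i$th, and let $b$ be the weight of the set available for that coordinate. By Lemma~\ref{lem:weights}, the sum of $w^{h_i}$ over the possible $S_i$ is at most $\nu(F_i)h_i^{-h_i}b^{h_i}$. Here $b^{h_i}$ is the sum of $w^{h_i}$ over \emph{all} sequences of length $h_i$ in the available set. Making this replacement for $i=1,\dots,r$ in turn, we obtain
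\begin{equation}\label{eq:first}
 g\,I(F,G)w^k\le\Pi\prod_ih_i^{-h_i}\sum_Xw^{|X|},
\end{equation}
where $X$ ranges over the configurations of sequences with $|X_i|=h_i$.

Group these configurations by the full configuration $Y$ consisting of the first term of $X_i$ for each $i\in I$, and fix $Y$. We make a second round of replacements. The sequence $X_i$ is exchanged for a pair of sequences $(R_i,Q_i)$ in the available set, with $R_i$ beginning with $Y_i$. The pair is counted with weight
\[
 \frac{(\rho w)^{|R_i|}}{|R_i|!}\cdot\frac{(\delta w)^{|Q_i|}}{|Q_i|!},
\]
and its concatenation is the new $i$th coordinate. Again fix the other coordinates, and let $b$ be the weight of the available set. Since $Y$ is retained throughout, $b\le w|B_i(Y)|$. For $i\notin I$, the old and new total weights are $b^{h_i}$ and $e^b$. For $i\in I$, they are
\[
 wb^{h_i-1}\qquad\text{and}\qquad w\,\frac{e^{\rho b}-1}{b}\,e^{\delta b}.
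\]
The ratios of old to new are the left sides of \eqref{eq:num1} and \eqref{eq:num2}, respectively.

After this round, $R$ is a full configuration with first terms $Y=Y(R)$, and $Q$ is a configuration with each $Q_i$ in $B_i(R)$. Put
\[
 \Phi(R)\coloneqq\gamma_\delta(\bB(R))\prod_i\eps_i\bigl(w|B_i(Y(R))|\bigr).
\]
The functions $\eps_i$ are non-decreasing. Hence \eqref{eq:first}, \eqref{eq:gamma} and Lemma~\ref{lem:unique} give
\[
 g\,I(F,G)w^k\le\kappa^{|I|}\Pi\,e^{-\rho k}\sum_{R\text{ full}}\frac{(\rho w)^{|R|}}{R!}\Phi(R)\le\kappa^{|I|}M\Pi\max_R\Phi(R).
\]
Since $\Phi\le1$, the bound on $\nu(F)$ follows.

For large $n$ we have $I(F,G)w^k\ge\Pi/2$, so some $R$ has $\Phi(R)\ge e^{-L}$. Then $\gamma_\delta(\bB(R))\ge e^{-L}$, and the $h_i$ with $w|B_i(Y)|<h_i/2$ sum to at most $7L$. The sets $B_i(Y)\setminus B_i(R)$ are disjoint subsets of $U(\bB(R))$, which has weight at most $L/\delta$. Thus
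\[
 \sum_{i\in D}w|B_i(R)|\ge\frac{h(D)-7L}2-\frac L\delta\qquad\text{for all }D\subseteq[r],
\]
and $\bB(R)$ is good.
\end{proof}

If $H$ is not prime, Lemma~\ref{lem:unique} is unavailable. We then pin a few vertices of each module instead.

\begin{lemma}\label{lem:pin}
Suppose that there are sets $Z_i\subseteq V(F_i)$, of total size $q$, with the following property: for all $i\ne j$ and $v\in V(F_i)\setminus Z_i$, some $z\in Z_i$ has $A_F(v,z)\ne A_H(j,i)$. If $L\ge1+q\ln(ek)$, then every sufficiently large extremal graph $G$ has a $(1,L)$-good system.
\end{lemma}

\begin{proof}
Identify each copy with $F$ in some way. Let $S_i$ and $Y_i$ be the images of $V(F_i)$ and $Z_i$. There are at most $n^q$ possibilities for $Y$. Fix one, and define a system $\bB^Y$ by $B_i^Y\coloneqq B_i(Y)\setminus\bigcup_{j\ne i}B_j(Y)$. The hypothesis gives $S_i\subseteq B_i^Y$.

Suppose that the part of $B_i^Y$ compatible with the other coordinates has weight $b$. By Lemma~\ref{lem:weights} and \eqref{eq:num1}, the total weight of the choices for $S_i\setminus Y_i$ is at most
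\[
 \nu(F_i)\,e^{|Y_i|-h_i}\,\eps_i\bigl(|Y_i|+w|B_i^Y|\bigr)\,e^b .
\]
Here $e^b$ is the sum of $w^{|Q_i|}/|Q_i|!$ over all sequences $Q_i$ in that part. Replacing the coordinates in turn and using \eqref{eq:gamma}, we get
\[
 \frac\Pi2\le I(F,G)w^k\le\Pi\,(ek)^q\max_Y\;\gamma_1(\bB^Y)\prod_i\eps_i\bigl(|Y_i|+w|B_i^Y|\bigr).
\]
A maximizing $Y$ has $\gamma_1(\bB^Y)\ge e^{-L}$ and $\sum_{i\in D}w|B_i^Y|\ge(h(D)-7L)/2-q$ for all $D$. Since $q\le L$, the system $\bB^Y$ is good.
\end{proof}

\subsection{Stability in the finite setting}\label{sec:stability}

In this subsection and the next, we assume the hypotheses of Proposition~\ref{prop:criterion} with $\eta$ sufficiently small. We let $G$ be a sufficiently large extremal graph and $\cC$ its family of copies of $F$.

\begin{proposition}\label{prop:stability}
There is a partition $V(G)=B_1\cup\dots\cup B_r$ whose graph $J$ of wrong pairs satisfies
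\[
 w\Delta(J)\le e^{-12}t,\qquad w^2|J|\le t^2,
\]
and such that $\sum_{i\in D}w|B_i|\ge u/3$ for every $D\in\cD$.
\end{proposition}

\begin{proof}
Start with a good system $\bB$. Put $p\coloneqq1-e^{-\delta w}\ge\delta w/2$ and $d\coloneqq\lceil1/p\rceil$. Let $J'$ be a maximal subgraph of $J(\bB)$ of maximum degree at most $d$. By \eqref{eq:janson}, $p^2|J'|\le6L$. The vertices of degree $d$ in $J'$ cover all edges of $J(\bB)\setminus J'$, and their weight is at most $2w|J'|/d\le24L/\delta$. Remove them from the sets $B_i$. The new uncovered set $U$ and graph of wrong pairs $J_0\subseteq J'$ satisfy
\begin{equation}\label{eq:rough}
 w|U|\le25\eta t,\qquad w\Delta(J_0)\le3\eta t,\qquad w^2|J_0|\le24\eta^2t^2.
\end{equation}
Also $\sum_{i\in D}w|B_i|\ge u/2-30\eta t\ge u/3$ for $D\in\cD$.

Fix a vertex $x$. For $j\in[r]$, put
\[
 W_j\coloneqq\bigcup_{l\ne j}\{y\in B_l:A_G(x,y)\ne A_H(j,l)\}.
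\]
We shall show that $w|W_j|=O(\eta t)$ for some $j$. This suffices. Indeed, after adding each $x\in U$ to its class $B_j$, we obtain from \eqref{eq:rough} a partition with $w\Delta(J)=O(\eta t)$ and $w^2|J|\le w^2|J_0|+w|U|\cdot w\Delta(J)=O(\eta^2t^2)$.

For a copy $S\ni x$, let $E(S)$ consist of $x$, the vertices of $S\cap U$, and the vertices of $S$ with more than $t$ $J_0$-neighbours in $S\setminus\{x\}$. By Lemma~\ref{lem:tilt}, applied to pairs and triples containing $x$,
\[
 \frac{w^{k-1}}{\nu(F)}\sum_{S\ni x}\bigl(|E(S)|-1\bigr)\le e^2w|U|+\frac2t\,e^3w^2|J_0|\le200\eta t.
\]
Put $m\coloneqq2001\eta t\le t$. Since $\eta t\ge1$, the copies with $|E(S)|>m$ contribute at most $1/10$ to $\mu_x(\cC)$.

For every other copy, identified with $F$, the class map on $S\setminus E(S)$ is a $t$-map. If it is degenerate, then $S$ has at most $m$ vertices in $\bigcup_{i\in D}B_i$ for some $D\in\cD$. By Lemma~\ref{lem:tilt}(b) and (H2), such copies contribute at most $r2^me^{1-u/6}\le1/10$.

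By (H1) and Lemma~\ref{lem:local}, the copies for which this $t$-map is canonical therefore contribute at least $1/2$. For each of them, choose $\sigma\in\Aut(H)$ such that the class map agrees with $\sigma\circ\pi$ outside $E(S)$. Let $\cC_j$ consist of those with $\sigma(\pi(x))=j$. Then $\sum_j\mu_x(\cC_j)\ge1/2$. Each $S\in\cC_j$ meets $W_j$ only inside $E(S)$, so
\[
 \mu_x(\cC_j)\le2^me^{1-w|W_j|/2}.
\]
It is now enough to find $j$ with $\mu_x(\cC_j)\ge e^{-\eta t}/4$. If $\ln r\le\eta t$, averaging gives such a $j$.

Otherwise $H$ is prime and $h\ge6t$. For $S\in\cC_j$, the set $S\setminus E(S)$ has at least $h-m\ge4t$ vertices in each $B_l$. In particular, every $B_l$ is non-empty. Put
\[
 z_{jl}\coloneqq\frac{|B_l\setminus W_j|}{|B_l|},\qquad p_j\coloneqq\prod_{l\ne j}z_{jl}.
\]
Choose one vertex uniformly and independently from each class. Then $p_j$ is the probability that the chosen vertices avoid $W_j$. These events are disjoint, because any two vertices of $H$ are distinguished by a third. Hence $\sum_jp_j\le1$.

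Suppose $\cC_j\ne\emptyset$, so that $p_j>0$. Define $f\coloneqq\frac12$ on $W_j$, $f\coloneqq\frac12(1+1/z_{jl})$ on $B_l\setminus W_j$ for $l\ne j$, and $f\coloneqq1$ elsewhere. Then $\sum_v(f(v)-1)=0$, and $f\ge z_{jl}^{-1/2}$ on $B_l\setminus W_j$. Thus $\prod_{v\in S\setminus\{x\}}f(v)\ge2^{-m}p_j^{-2t}$ for $S\in\cC_j$, and Lemma~\ref{lem:tilt}(a) gives
\[
 \mu_x(\cC_j)\le e\,2^mp_j^{2t}.
\]
The indices with $p_j\le1/2$ contribute at most $e\,2^{m+1-2t}\le1/4$ in total. There is at most one other index, and it must have $\mu_x(\cC_j)\ge1/4$.
\end{proof}

\subsection{Cleaning wrong pairs}\label{sec:cleaning}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Take the partition from Proposition~\ref{prop:stability}, and put
\[
 \widehat G\coloneqq H(G[B_1],\dots,G[B_r]),\qquad K\coloneqq w^2|J|\le t^2.
\]
The graphs $G$ and $\widehat G$ differ exactly on $J$.

We first bound the family $\cS$ of copies in $G$ that contain a wrong pair. By (H1), each $S\in\cS$ has a vertex $v$ with more than $t$ $J$-neighbours in $S$. Let $|X|\le1$. By Lemma~\ref{lem:tilt}(c), the copies having such a vertex outside $X$ contribute to $\mu_X(\cS)$ at most
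\[
 \sum_vw\,e^2\Bigl(\frac{e^2w\,d_J(v)}t\Bigr)^t\le\frac{2e^4K}{t}\,e^{-10(t-1)}\le Ke^{-9t}.
\]
If $X=\{x\}$, the copies with $v=x$ contribute at most $e^{1-10t}$. Hence
\begin{equation}\label{eq:gain}
 \mu(\cS)\le Ke^{-9t}\qquad\text{and}\qquad\mu_x(\cS)\le e^{-8t}\quad\text{for all }x.
\end{equation}
All copies outside $\cS$ survive in $\widehat G$. Since $\mu(\cC)=1-o(1)$, we get $I(F,\widehat G)\ge(1-e^{-8t})I(F,n)$, which is the first assertion.

Now let $s=1$. Let $\cA$ be the family of sets $S$ such that $S\cap B_i$ is a copy of $F_i$ for every $i$. These are copies of $F$ in $\widehat G$, so Lemma~\ref{lem:tilt} applies to $\cA$. Since $s=1$, every copy in $G$ with a canonical class map belongs to $\cA$. The copies with a degenerate class map contribute at most $re^{|X|-u/6}$ to $\mu_X(\cC)$, by Lemma~\ref{lem:tilt}(b). Thus (H1), Lemma~\ref{lem:local} and \eqref{eq:gain} give $\mu_x(\cA)\ge1/2$ for every $x$. The family $\cA$ is a Cartesian product and $\mu(\cA)\le1$. For $x,y$ in different classes we therefore have
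\[
 \mu_{xy}(\cA)=\frac{\mu_x(\cA)\mu_y(\cA)}{\mu(\cA)}\ge\frac14.
\]

Let $Z(S)$ be the number of wrong pairs in $S$. Separating pairs of edges of $J$ according to whether they are equal, adjacent or disjoint, we obtain
\[
 \frac{w^k}{\nu(F)}\sum_{S\in\cA}Z(S)\ge\frac K4,\qquad
 \frac{w^k}{\nu(F)}\sum_{S\in\cA}Z(S)^2\le e^2K+2e^3Kw\Delta(J)+e^4K^2\le100t^2K.
\]
If $K>0$, the Cauchy--Schwarz inequality and \eqref{eq:gain} yield
\[
 \mu\bigl(\{S\in\cA:Z(S)>0\}\bigr)\ge\frac K{1600t^2}>Ke^{-9t}\ge\mu(\cS).
\]
Then $\widehat G$ has more copies than $G$, contrary to extremality. Hence $G=\widehat G$. The classes are non-empty because $\cA\ne\emptyset$, so $F$ splits over $H$.

Finally, Lemma~\ref{lem:weights} gives $\nu(F)\mu(\cA)\le\prod_i\nu(F_i)e^{w|B_i|-h_i}=\Pi$, while
\begin{equation}\label{eq:aligned}
 \mu(\cA)\ge1-re^{-u/6}-o(1).
\end{equation}
Since $r\le u^2$ and $u$ is large, \eqref{eq:product} follows.
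\end{proof}

\subsection{Proofs of the three theorems}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $\cD$ consist of the $(r-1)$-subsets of $[r]$, and put
\[
 t\coloneqq\lfloor h/6\rfloor,\qquad\delta\coloneqq\frac{C\ln(2s)}{2h}\le\frac12,\qquad L\coloneqq\ln(4s).
\]
For large $C$ we have $h\ge30$ and $L/\delta\le4h/C\le\eta t$. Lemma~\ref{lem:rigid} gives (H1), the bound $u\ge(r-1)h$ gives (H2), and (H3) is clear. Furthermore,
\[
 (1-\delta)(h-1)\ge\ln r+\tfrac C2\ln(2s)-1\ge\ln(2r).
\]
So \eqref{eq:num2} holds with $\kappa=(1-\frac1{2r})^{-1}$, for which $\kappa^r\le2$. Lemma~\ref{lem:poisson} with $I=[r]$ gives (H4) and $\nu(F)\le2s\Pi$. Proposition~\ref{prop:criterion} now proves (a). It also proves (b): we have $8t\ge h$, and the classes are non-empty because a copy that is canonical outside $t<h$ vertices meets all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
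Let $r$ be large, and let $H$ satisfy parts (b) and (c) of Lemma~\ref{lem:random}. Then $H$ is prime and $\Aut(H)$ is trivial, so $s=g=1$. Let $\cD$ consist of the $(r-1)$-subsets, and put $t\coloneqq\lfloor r/1000\rfloor$. Conditions (H2) and (H3) hold, since $u\ge r-1$ and $r$ is large.

The domain of a $t$-map from $F$ to $H$ meets all but at most $t$ of the sets $V(F_i)$. Choosing one domain vertex in each set that it meets gives a $t$-map from $H$ to itself, which is constant or a restriction of the identity. Two different maps of these kinds differ in at least two places. Exchanging one chosen vertex therefore does not change the map. So the original map is constant or a restriction of $\pi$, and (H1) holds.

Lemma~\ref{lem:poisson}, with the core of size $\lceil5\ln r\rceil$, $\delta=1/2$ and $\kappa=7$, gives (H4) with $L=O(\ln^2r)$. Thus $L/\delta\le\eta t$ for large $r$, whatever the $F_i$ are, and Proposition~\ref{prop:criterion} applies.
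\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
In both cases we first find an integer $t$ such that
\begin{equation}\label{eq:indecomposable}
 \tfrac C4\sqrt k\ln k\le t\le h/3\quad\text{and every $t$-map from $F_0$ to $H$ is constant.}
\end{equation}
In (a), take $\alpha\coloneqq\min\{\frac1{100},\frac1{2r}\}$ and $t\coloneqq\lfloor\alpha h/10\rfloor$. Every $t$-map has a fibre of size at least $\alpha h$, so Lemma~\ref{lem:random}(a) applies. In (b), take $t\coloneqq\lfloor\frac C3\sqrt k\ln k\rfloor$. The hypothesis for $|S|=1$ gives $t\le h/3$. The smallest non-empty fibre $S$ of a non-constant $t$-map would have $|S|\le h/2$ and at most $2t|S|$ outgoing edges, which is excluded.

Let $\cD$ consist of the $1$-subsets, so $u=h$. Then (H2) and (H3) follow from \eqref{eq:indecomposable} for large $C$. A $t$-map from $F$ to $H$ is constant on each $V(F_i)$, and is defined on more than $t$ vertices of each. It therefore has no wrong pair, and it is canonical if it is surjective. This is (H1).

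Consider maps that send one vertex of $F_0$ to $i$ and all others to $j\ne i$. By \eqref{eq:indecomposable}, if $H$ has a non-edge then $F_0$ has minimum degree above $t$. If $H$ has an edge, the same holds for the complement of $F_0$. An $h$-vertex graph of minimum degree above $t$ has a dominating set of size at most $h\ln(eh)/t$; see~\cite[Theorem~1.2.2]{AS}. Taking $Z_i$ to be the union of at most two such sets, we may apply Lemma~\ref{lem:pin} with $q\le2k\ln(ek)/t$. This gives (H4) with $\delta=1$ and $L=1+2k\ln^2(ek)/t$. For large $C$ we have $L\le\eta t$, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\section{Consequences and sharpness}\label{sec:consequences}

\begin{lemma}\label{lem:lex}
If $H$ is prime and $F=H[F_0]$ splits over $H$, then \eqref{eq:lex} holds.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rigid} with $t=0$, a copy of $F$ in a substitution into $H$ either lies in one class or meets every class in a copy of $F_0$. Take a sequence of extremal graphs whose class proportions converge to $x_1,\dots,x_r$. No $x_i$ equals $1$: otherwise a vertex outside that class would lie in $o(n^{k-1})$ copies, contradicting Lemma~\ref{lem:local}. By Lemma~\ref{lem:weights},
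\[
 \nu(F)\Bigl(1-\sum_ix_i^k\Bigr)\le\nu(F_0)^r\,r^k\prod_ix_i^h.
\]
Expand $1=(\sum_ix_i)^k$ and apply the AM--GM inequality to the $r^k-r$ mixed terms. This gives $1-\sum_ix_i^k\ge(r^k-r)\prod_ix_i^h$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lex}]
Only the last assertion remains. Let $F_0$ be edgeless with $h\ge2$, and keep the notation of Section~\ref{sec:cleaning}. Suppose that $G[B_i]$ has $a>0$ edges, and delete them. At least an $a/n^2$ proportion of the $h$-subsets of $B_i$ contained an edge. By \eqref{eq:aligned}, the deletion therefore increases $\mu(\cA)$ by at least $a/(2n^2)$.

The only copies lost are those inside $B_i$, and each contains one of the $a$ edges. By Lemma~\ref{lem:tilt}(b), they contribute at most $aw^2e^{2-u/6}=ak^2e^{2-u/6}/n^2$ to $\mu$. As $k\le2u$, this is less than the gain, a contradiction. Hence $G$ is a blowup of $H$, and $I(F,G)=\prod_i\binom{|B_i|}h$. Maximizing over the class sizes gives the stated value.
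\end{proof}

\paragraph{Sharpness.}
The path $P_r$ is prime for $r\ge4$. Following Exoo's construction for paths~\cite{Exoo}, substitute extremal graphs for $F_0$, of equal orders, into the cycle $C_{r+1}$. If $h\le\ln r$, this gives
\[
 \nu(P_r[F_0])\ge(r+1)\Bigl(\frac r{r+1}\Bigr)^{rh}\nu(F_0)^r\ge(r+1)e^{-h}\nu(F_0)^r\ge\Bigl(1+\frac1r\Bigr)\nu(F_0)^r.
\]
This violates \eqref{eq:lex}. By Lemma~\ref{lem:lex}, $P_r[F_0]$ does not split over $P_r$.

Neither primeness nor the condition $s=1$ can be dropped from the product formula in Theorem~\ref{thm:prime}(a). If $r=2$ and both $H$ and $F_0$ are edgeless, then $\nu(F)/\Pi=4^h/\binom{2h}h\to\infty$. If $H=C_r$ with $r\ge5$ and the $F_i$ are edgeless of orders $h+1,h,\dots,h$, then $s=r$, and balanced blowups give $\nu(F)\ge(r-o(1))\Pi$ as $h\to\infty$. A similar invariance condition determines when balanced blowups are optimal in~\cite{HHN}. Whether exact splitting persists for $s>1$ is left open.

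\paragraph{Tournaments and permutations.}
The proof of Theorem~\ref{thm:prime} only compares values of $A_G$ for equality. It is unchanged if $A_G(x,y)$ takes values in any finite set and determines $A_G(y,x)$. New host structures are formed only by taking induced substructures and substitutions: in the lower bound $\nu(F)\ge\Pi$, in Lemmas~\ref{lem:weights} and~\ref{lem:local}, and in the definition of $\widehat G$. The theorem therefore holds in every class of such structures that is closed under these two operations.

Tournaments form one such class. Permutations form another, with $A(x,y)$ recording the order of two entries in both position and value. For permutations, prime means simple, substitution is inflation, $i$ is the packing density, and $s=1$ always. Thus \eqref{eq:product} holds for every inflation of a simple permutation of length $r\ge4$ by arbitrary permutations of length at least $\ln r+C$.

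The proof of Corollary~\ref{cor:lex} carries over as well. For increasing permutations $F_0$, make the class increasing and count inversions instead of edges. For transitive tournaments $F_0$, make the class transitive and count cyclic triangles; the gain is then at least $a/(2n^3)$ and the loss at most $ak^3e^{3-u/6}/n^3$. In both cases $i(H[F_0])=k!/(r^kh!^r)$ for every prime $H$ and every $h\ge\ln r+C$.

\end{document}
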